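\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sn}{S^{[n]}}
\newcommand{\fock}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\bh}{\mathbf h}
\newcommand{\bz}{\mathbf z}

\begin{document}
\title[Lefschetz operator on Hilbert schemes]
{The Lefschetz operator on Hilbert schemes of the affine plane
and two-row tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

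\begin{abstract}
Let $\Sn$ be the Hilbert scheme of $n$ points on $S=\C^2$. We
determine the graded Jordan decomposition of the Lefschetz operator
$L$ on $H^*(\Sn)$. Its blocks are indexed by the standard Young
tableaux with at most two rows whose size and major index add up to
$n-1$. This gives the rank of every power of $L$ in every degree, and
answers, for these Hilbert schemes, the question of Hausel and
Rodriguez-Villegas on stronger forms of the weak Hard Lefschetz
theorem. In particular, $H^*(\Sn)$ has the weak Lefschetz property if
and only if $n\le 12$ or $n=15$, and the strong Lefschetz property if
and only if $n \le 9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C^2$, and let $\Sn$ be the Hilbert scheme of $n$ points on
$S$. By Ellingsrud and Str{\o}mme \cite{ES}, $\Sn$ has no odd
cohomology, and
\begin{equation}\label{betti}
\dim H^{2(n-k)}(\Sn)=p(n,k),
\end{equation}
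the number of partitions of $n$ into $k$ parts. Grojnowski \cite{Gro}
and Nakajima \cite{Nak} explained this formula by a Heisenberg algebra
action on
\[
\fock=\bigoplus_{n\ge 0}H^*(\Sn).
\]
Lehn \cite{Lehn} expressed the cup products with tautological classes
through this action, and the cohomology ring has since been described
in several ways \cite{LS, Vas, Hik, Thi}.

For $n\ge 2$ the space $H^2(\Sn)$ is a line, spanned by the first Chern
class of the tautological bundle $\cO^{[n]}$. So up to a scalar there
is a single Lefschetz operator, the cup product $L$ with
$-c_1(\cO^{[n]})$. Since $\Sn$ is not compact, the Hard Lefschetz
theorem does not apply to the maps
\begin{equation}\label{Ls}
L^s\colon H^{2i}(\Sn)\to H^{2i+2s}(\Sn).
\end{equation}
A substitute was proved by Hausel and Rodriguez-Villegas
\cite[Theorem~1.4.1]{HR}, building on \cite{Hau, BE}. Their weak Hard
Lefschetz theorem says that if the core of a smooth semiprojective
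variety has pure dimension $d$, then $L^s\colon H^{d-s}\to H^{d+s}$ is
injective. The core of $\Sn$ is the punctual Hilbert scheme, of
dimension $n-1$, so (\ref{Ls}) is injective for $2i+s\le n-1$.

The Question at the end of \cite[\S1.4]{HR} asks whether a stronger
form of this theorem holds for semiprojective hyperk\"ahler varieties,
and what happens beyond the degree $d$. The Hilbert schemes $\Sn$ are
among the main examples there. The most optimistic answer would be that
the maps (\ref{Ls}) always have maximal rank. Already for $s=1$, this
would explain the unimodality of the numbers (\ref{betti}), which
Szekeres \cite{Sze} obtained for large $n$ by analytic means.

We answer the question completely for $\Sn$, by computing the ranks of
all the maps (\ref{Ls}). The computation has two ingredients.

The first is an action of $\mathfrak{sl}_2$. The transpose of $L$ is a
derivation of the graded dual of $\fock$, which is a polynomial ring.
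We identify this ring with a ring of invariants of a pair of
logarithmic $1$-forms on the formal disc under changes of coordinate.
Taking linear combinations of the two forms gives an action of
$\mathfrak{sl}_2$, and the kernels of the powers of the derivation turn
out to be spaces of highest weight vectors.

The second ingredient counts these vectors. By Schur--Weyl duality they
are controlled by the coinvariants of a tensor power of the space of
logarithmic forms under the Lie algebra of vector fields
$t^2\C[t]\,d/dt$. We show that these coinvariants have the same graded
character as the coinvariant algebra of the symmetric group.

To state the result, call a subspace of $H^*(\Sn)$ a {\it string} if it
has a basis $v,Lv,\ldots,L^rv$ with $v$ homogeneous and $L^{r+1}v=0$.
For a standard Young tableau $T$, let $|T|$ be its number of boxes, and
let $\maj(T)$ be the sum of the entries $j$ such that $j+1$ lies in a
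lower row than $j$. The empty tableau is allowed.

\begin{theorem}\label{thm_main}
For $n\ge 1$, the space $H^*(\Sn)$ is a direct sum of strings indexed
by the standard Young tableaux $T$ with at most two rows such that
\[
|T|+\maj(T)=n-1.
\]
If $T$ has shape $(b,a)$, $b\ge a\ge 0$, then its string starts in
degree $2(n-1-b)$ and ends in degree $2(n-1-a)$.
\end{theorem}

The sharp form of the weak Hard Lefschetz theorem follows.

\begin{theorem}\label{thm_rank}
Let $i\ge 0$ and $s\ge 1$, and assume that $k=n-i-s\ge 1$.

{\rm (i)} The map {\rm (\ref{Ls})} is injective if and only if
$3i+2s<2n$.

{\rm (ii)} Its cokernel has dimension equal to the number of standard
Young tableaux of shape $(k+s-1,k)$ with major index $n$.

{\rm (iii)} It is surjective if and only if either $n>k(k+s-1)$, or
$s=1$, $k\ge 2$ and $n\in\{k+1,k^2-1\}$.
\end{theorem}

Thus $L$ is injective on $H^{2i}(\Sn)$ up to $i\approx 2n/3$ rather
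than $i \approx n/2$. On the other hand, it is neither injective nor
surjective in most of the remaining degrees. Recall that a graded
algebra has the {\it weak} (resp.\ {\it strong}) {\it Lefschetz
property} if multiplication by a general element of the lowest positive
degree (resp.\ by each of its powers) has maximal rank in every degree;
see \cite{MN}.

\begin{corollary}\label{cor_wlp}
The ring $H^*(\Sn)$ has the weak Lefschetz property if and only if
$n\le 12$ or $n=15$. It has the strong Lefschetz property if and only
if $n\le 9$.
\end{corollary}

Several ideas in the proof have earlier sources. Normalizing a pair of
jets by a change of parameter goes back to Sylvester's reciprocants
\cite{Syl}, and underlies the invariant jet differentials of \cite{Dem}.
An $\mathfrak{sl}_2$-action containing an operator similar to Lehn's
appears in Polishchuk's work on Jacobians \cite{Pol}. The homology of
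Lie algebras of vector fields on the line with coefficients in tensor
products of density modules was studied by Feigin and Fuchs \cite{FF}.
Proposition~\ref{prop_coinv} is a statement of their type, and
Lemma~\ref{lem_upper} follows their method; we give a full proof for
the parameters that we need. Related deformations of the coinvariant
algebra are considered in \cite{HT}, and an analogous count for
differentially homogeneous polynomials is made in \cite{Ete}.

We proceed as follows. Section~\ref{sect_basics} recalls Lehn's formula
and some facts on tableaux. Section~\ref{sect_sl2} constructs the
$\mathfrak{sl}_2$-action and compares it with $L$.
Section~\ref{sect_coinv} computes the coinvariants. The results above
are proved in Section~\ref{sect_main}.

\medskip\noindent
{\bf Conventions.} Cohomology is taken with complex coefficients. The
symmetric group on $m$ letters is $\Sym_m$, and $M_\lambda$ is its
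irreducible representation attached to a partition $\lambda$. We put
$[m]!=\prod_{j=1}^m(1+q+\cdots+q^{j-1})$. Inequalities between power
series in $q$ are meant coefficientwise.

\section{\bf Basics on Hilbert schemes of the affine plane}
\label{sect_basics}

\subsection{\bf The Lefschetz operator on the Fock space}
Put $\fock_{n,k}=H^{2(n-k)}(\Sn)$, so that $L$ maps $\fock_{n,k+1}$ to
$\fock_{n,k}$. The creation operators of \cite{Gro, Nak} give an
isomorphism
\[
\fock\cong\C[p_1,p_2,\ldots]
\]
under which $\fock_{n,k}$ is spanned by the monomials
$p_{\mu_1}\cdots p_{\mu_k}$ with $\mu_1+\cdots+\mu_k=n$. Lehn's theorem
(\cite{Lehn}; see also \cite[\S4]{LS}) states that, under this
isomorphism,
\begin{equation}\label{lehn}
L=\frac12\sum_{i,j\ge 1}ij\,p_{i+j}
\frac{\partial^2}{\partial p_i\,\partial p_j}.
\end{equation}
Other sign conventions for the $p_i$ change at most the sign of $L$,
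which is irrelevant here.

\subsection{\bf The dual derivation}
Let $R=\C[x_1,x_2,\ldots]$. Give $x_i$ degree $1$ and weight $i$, and
let $R_{n,k}$ be the part of weight $n$ and degree $k$. We pair
$P\in R$ with $f\in\fock$ by substituting $i\,\partial/\partial p_i$
for $x_i$ in $P$, applying the result to $f$, and taking the constant
term. This identifies $R_{n,k}$ with the dual of $\fock_{n,k}$.

The transpose of $i\,\partial/\partial p_i$ is multiplication by $x_i$,
and the transpose of multiplication by $p_i$ is
$i\,\partial/\partial x_i$. By (\ref{lehn}), the transpose of $L$ is
therefore the derivation $\delta$ of $R$ given by
\[
\delta x_r=\frac r2\sum_{i+j=r}x_ix_j.
\]
In terms of $X(t)=\sum_{i\ge1}x_it^i$ and $\theta=t\,d/dt$, this reads
\begin{equation}\label{burgers}
\delta X=X\,\theta X.
\end{equation}
For $s\ge 1$ we obtain
\begin{equation}\label{dual}
\dim\coker\big(L^s\colon\fock_{n,k+s}\to\fock_{n,k}\big)
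=\dim\ker\big(\delta^s|_{R_{n,k}}\big).
\end{equation}

\subsection{\bf Tableaux with two rows}
For $a,b\ge 0$, let $G_{b,a}(q)$ be the generating polynomial of the
partitions with at most $a$ parts, each at most $b$. It is the Gaussian
binomial coefficient $\binom{a+b}{a}_q$. Put $G_{b,-1}=0$ and
\begin{equation}\label{def_f}
f_{b,a}=G_{b,a}-G_{b+1,a-1}.
\end{equation}
Note that $f_{b,0}=1$ and $f_{a-1,a}=0$. We use the following known
facts.

The coinvariant algebra $\C[z_1,\ldots,z_m]/(\sum_r z_r^i:i\ge1)$ has
Hilbert series $[m]!$. The multiplicity of $M_\lambda$ in its part of
degree $d$ is the number of standard tableaux of shape $\lambda$ with
major index $d$ \cite[Proposition~4.11]{Sta}. For a shape $(b,a)$ with
$b\ge a\ge0$, the $q$-hook formula gives
\begin{equation}\label{fake}
\sum_{T\text{ of shape }(b,a)}q^{\maj(T)}=f_{b,a}(q).
\end{equation}
The lowest term of this polynomial is $q^a$, and the highest is
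$q^{ab}$. By \cite[Theorem~1.1]{BKS}, every power $q^d$ with
$a\le d\le ab$ occurs in it, with one exception: if $a=b\ge2$, then
$q^{a+1}$ and $q^{a^2-1}$ do not occur.

\section{\bf An $\mathfrak{sl}_2$-action on pairs of logarithmic forms}
\label{sect_sl2}

\subsection{\bf Definition of the operators}
Let $V=\C[[t]]\,dt/t$. The group $\Gamma$ of substitutions
$t\mapsto t+O(t^2)$ acts on $V$ by pullback. Write a point of
$V\oplus V$ as
\[
\alpha=\sum_{i\ge0}\alpha_it^i\,\frac{dt}t,\qquad
\beta=\sum_{i\ge0}\beta_it^i\,\frac{dt}t,
\]
and let $\cP=\C[\alpha_i,\beta_i:i\ge0]$. This ring has a {\it
bidegree}, consisting of the degrees in $\alpha$ and in $\beta$, and a
{\it weight}, for which $\alpha_i$ and $\beta_i$ have weight $i$. The
weight records the action of the dilations $t\mapsto ct$. They
normalize $\Gamma$, so the ring of invariants $\cP^\Gamma$ is graded by
bidegree and weight. The residues $\alpha_0$ and $\beta_0$ are
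invariant.

\begin{definition}\label{def_EF}
(i) Define derivations of $\cP$ and of $\cP[\alpha_0^{-1}]$ by
\[
E=\sum_{i\ge0}\alpha_i\frac{\partial}{\partial\beta_i},\qquad
F=\sum_{i\ge0}\beta_i\frac{\partial}{\partial\alpha_i}.
\]

(ii) For $l\ge k\ge0$, let $W_{l,k}^n$ be the space of elements of
$\cP^\Gamma$ which have bidegree $(l,k)$ and weight $n$, and are killed
by $E$.
\end{definition}

The operators $E$ and $F$ come from the action of ${\rm GL}_2$ on
$V\oplus V$. They commute with $\Gamma$, preserve the weight, and
generate $\mathfrak{sl}_2$. The commutator $[E,F]$ acts in bidegree
$(l,k)$ by the scalar $l-k$.

\subsection{\bf A normal form}
Suppose that $\alpha_0\ne0$. Then
\[
\tau=t\exp\Big(\sum_{i\ge1}\frac{\alpha_i}{i\alpha_0}\,t^i\Big)
\]
is the unique series $t+O(t^2)$ with $\alpha=\alpha_0\,d\tau/\tau$.
Define $y$ and $X(\tau)=\sum_{i\ge1}x_i\tau^i$ by
\begin{equation}\label{normal}
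\beta=\alpha_0\Big(y\,\frac{d\tau}{\tau}+dX(\tau)\Big).
\end{equation}
Then $y=\beta_0/\alpha_0$ and the $x_i$ belong to
$\cP[\alpha_0^{-1}]$. They have bidegree $(-1,1)$, and their weights
are $0$ and $i$ respectively.

\begin{lemma}\label{lem_normal}
The elements $\alpha_0,y,x_1,x_2,\ldots$ are algebraically independent,
and
\[
\cP[\alpha_0^{-1}]^\Gamma=R[y,\alpha_0^{\pm1}].
\]
On this ring $E=\partial/\partial y$, while $F$ is given by
\begin{equation}\label{F}
F\alpha_0=y\alpha_0,\qquad Fy=-y^2,\qquad FX=-X\,\theta X-2yX.
\end{equation}
\end{lemma}
\begin{proof}
The functions $\alpha_0,y,x_i$ are invariant by the uniqueness of
$\tau$. Each $\Gamma$-orbit with $\alpha_0\ne0$ meets the slice
$\alpha_1=\alpha_2=\cdots=0$, so an invariant function is determined by
its restriction to the slice. On the slice we have $\tau=t$ and
$x_i=\beta_i/(i\alpha_0)$, so $\alpha_0,y,x_1,x_2,\ldots$ are
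coordinates there. This proves the first assertion.

Replacing $\beta$ by $\beta+\epsilon\alpha$ changes $y$ to
$y+\epsilon$, and leaves $\alpha_0$ and $X$ unchanged. Hence
$E=\partial/\partial y$.

Now replace $\alpha$ by $\tilde\alpha=\alpha+\epsilon\beta$, and
compute modulo $\epsilon^2$. By (\ref{normal}),
\[
\tilde\alpha=\alpha_0(1+\epsilon y)
\Big(\frac{d\tau}\tau+\epsilon\,dX(\tau)\Big).
\]
Thus $\tilde\alpha_0=\alpha_0(1+\epsilon y)$ and
$\tilde\tau=\tau(1+\epsilon X(\tau))$. It follows that
\[
\frac{d\tau}\tau=\frac{d\tilde\tau}{\tilde\tau}
-\epsilon\,dX(\tilde\tau),\qquad
X(\tau)=(X-\epsilon X\,\theta X)(\tilde\tau).
\]
Substituting these in (\ref{normal}), we find
\[
\frac{\beta}{\tilde\alpha_0}
=(y-\epsilon y^2)\,\frac{d\tilde\tau}{\tilde\tau}
+d\big(X-\epsilon X\,\theta X-2\epsilon yX\big)(\tilde\tau).
\]
The coefficients of $\epsilon$ give (\ref{F}).
\end{proof}

\subsection{\bf Comparison with the Lefschetz operator}
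By (\ref{burgers}) and (\ref{F}), the derivation $F$ preserves the
ideal $(y)$, and induces $-\delta$ on the quotient
$R[\alpha_0^{\pm1}]$. The next result turns this into a description of
the kernels of the powers of $\delta$.

\begin{proposition}\label{prop_kernel}
Let $k\ge1$ and $j\ge0$. The map $P\mapsto\alpha_0^{2k+j}P$ is an
isomorphism
\[
\ker\big(\delta^{j+1}|_{R_{n,k}}\big)\ \cong\ W^n_{k+j,k}.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem_normal}, the elements of
$\cP[\alpha_0^{-1}]^\Gamma$ of bidegree $(k+j,k)$ and weight $n$ which
are killed by $E$ are exactly the elements
\[
v=\alpha_0^{2k+j}P,\qquad P\in R_{n,k}.
\]
We have to show that $v\in\cP$ if and only if $\delta^{j+1}P=0$.

Since $Ev=0$ and $[E,F]v=jv$, we have
\[
EF^{r+1}v=(r+1)(j-r)F^rv\qquad(r\ge0).
\]
In particular $E$ kills $F^{j+1}v$. So $F^{j+1}v$ does not depend on
$y$, and it can be computed modulo $y$:
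\begin{equation}\label{Fv}
F^{j+1}v=(-1)^{j+1}\alpha_0^{2k+j}\,\delta^{j+1}P.
\end{equation}

Suppose that $v\in\cP$. The part of $\cP$ of total degree $2k+j$ and
weight $n$ is a finite dimensional $\mathfrak{sl}_2$-module, in which
$v$ is either zero or a highest weight vector with eigenvalue $j$.
Hence $F^{j+1}v=0$, and $\delta^{j+1}P=0$ by (\ref{Fv}).

Suppose that $v\notin\cP$. Write $v=u/\alpha_0^e$, where $e>0$ and
$u\in\cP$ is not divisible by $\alpha_0$. Then
\[
Fv=\frac{\alpha_0\,Fu-e\beta_0u}{\alpha_0^{e+1}},
\]
and the numerator is again not divisible by $\alpha_0$. By induction
$F^rv\ne0$ for all $r$. So $\delta^{j+1}P\ne0$ by (\ref{Fv}).
\end{proof}

For instance, $\delta x_1=0$, and the corresponding element of
$W^1_{1,1}$ is $\alpha_0^2x_1=\alpha_0\beta_1-\alpha_1\beta_0$.

\section{\bf Coinvariants of vector fields}
\label{sect_coinv}

\subsection{\bf Definition of the coinvariants}
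Let $A=\C[z_1,\ldots,z_m]$ and $\theta_r=z_r\,\partial/\partial z_r$.
Our induction requires parameters, so we fix nonnegative real numbers
$u=(u_1,\ldots,u_m)$.

\begin{definition}\label{def_C}
For $\bh=(h_1,\ldots,h_m)\in A^m$ and $f\in A$, put
\[
D_\bh f=\sum_{r=1}^m(\theta_r+u_r)(h_rf).
\]
For $i\ge0$ let $\bz^i=(z_1^i,\ldots,z_m^i)$ and $e_i=D_{\bz^i}$.
Define the graded vector space
\[
C_m(u)=A/N,\qquad N=\sum_{i\ge1}e_iA.
\]
\end{definition}

We record two properties of these operators. First,
\begin{equation}\label{linear}
D_{g\bh}f=D_\bh(gf)\qquad(g\in A).
\end{equation}
So if $\cA\subset A^m$ is the $A$-submodule generated by the $\bz^i$
with $i\ge1$, then $D_\bh A\subset N$ for every $\bh\in\cA$.

Second, $D_\bh$ is the Lie derivative along the vector field
$\xi_\bh=\sum_rh_r\theta_r$, acting on the twisted volume forms
$f\prod_rz_r^{u_r}\,dz_r/z_r$. Therefore
\begin{equation}\label{bracket}
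[D_\bh,D_{\bh'}]=D_{[\bh,\bh']},\qquad
[\bh,\bh']_r=\xi_\bh(h'_r)-\xi_{\bh'}(h_r).
\end{equation}
We have $[\bz^i,\bz^j]=(j-i)\bz^{i+j}$. By the Leibniz rule, $\cA$ is
closed under this bracket.

\subsection{\bf The Hilbert series}
\begin{lemma}\label{lem_upper}
The Hilbert series of $C_m(u)$ is at most $[m]!$.
\end{lemma}
\begin{proof}
We use induction on $m$, for all $u$ at once. The case $m=0$ is clear.

Let $m\ge1$ and $\sigma=z_1\cdots z_m$. Each $z_r$ is a root of
$\prod_{w=1}^m(z-z_w)$, whose constant term is $\pm\sigma$. Hence
$\sigma\bz^0\in\cA$. For homogeneous $f$ we have
\[
D_{\sigma\bz^0}f=\Big(m+\deg f+\sum_ru_r\Big)\sigma f,
\]
and the scalar is positive. Thus $\sigma A\subset N$.

For $0\le c\le m$ put $A_c=z_1\cdots z_cA$. These ideals are stable
under the $e_i$, and $A_m\subset N$. For $c<m$, multiplication by
$z_1\cdots z_c$ identifies the polynomial ring in the $m-1$ variables
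$z_r$, $r\ne c+1$, with $A_c/A_{c+1}$. If $i\ge1$, the summand of $e_i$
with $r=c+1$ maps $A_c$ into $A_{c+1}$. So $e_i$ acts on $A_c/A_{c+1}$
as the operator $e_i$ in $m-1$ variables with the parameters
\[
u'=(u_1+1,\ldots,u_c+1,u_{c+2},\ldots,u_m).
\]
Consequently $(A_c+N)/(A_{c+1}+N)$ is a quotient of $C_{m-1}(u')$,
shifted up in degree by $c$. Summing over $c$, we bound the Hilbert
series of $C_m(u)$ by $(1+q+\cdots+q^{m-1})\,[m-1]!=[m]!$.
\end{proof}

\begin{lemma}\label{lem_equal}
The Hilbert series of $C_m(u)$ is equal to $[m]!$.
\end{lemma}
\begin{proof}
For $0\le r\le m$ put
\[
\phi_r(z)=z\prod_{w>r}(z-z_w),\qquad
\bh^{(r)}=\big(\phi_r(z_1),\ldots,\phi_r(z_m)\big)\in\cA.
\]
The polynomial $\phi_r$ is monic of degree $d_r=m-r+1$ and divisible by
$z$, and $\bh^{(0)}=0$. Dividing $z^i$ by $\phi_0$, we see that
$\bh^{(1)},\ldots,\bh^{(m)}$ generate $\cA$. For $r\ge1$ the $r$-th
entry of $\bh^{(r)}$ is nonzero, and all later entries vanish. Hence an
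element of $\cA$ whose entries beyond the $r$-th vanish is an
$A$-linear combination of $\bh^{(1)},\ldots,\bh^{(r)}$.

Write $D_r=D_{\bh^{(r)}}$ and $N_r=D_1A+\cdots+D_rA$. Then $N_0=0$,
and $N_m=N$ by (\ref{linear}). We claim that
\begin{equation}\label{stable}
D_rN_{r-1}\subset N_{r-1}\qquad(1\le r\le m).
\end{equation}
Let $1\le c<r$ and $w\ge r$. The $w$-th entry of $\bh^{(c)}$ is zero.
The $w$-th entry of $\bh^{(r)}$ involves only $z_r,\ldots,z_m$, while
$\xi_{\bh^{(c)}}$ differentiates only $z_1,\ldots,z_c$. So by
(\ref{bracket}) the $w$-th entry of $[\bh^{(r)},\bh^{(c)}]\in\cA$
vanishes. This bracket is therefore of the form
$\sum_{w<r}g_w\bh^{(w)}$ with $g_w\in A$, and
\[
D_rD_cf=D_cD_rf+\sum_{w<r}D_w(g_wf)\in N_{r-1}.
\]
This proves (\ref{stable}).

Thus $D_r$ induces an endomorphism of $A/N_{r-1}$ of degree $d_r$, with
cokernel $A/N_r$. Let $K_r$ be the Hilbert series of its kernel, and
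let $H_r$ be the Hilbert series of $A/N_r$. Then
\[
H_r=(1-q^{d_r})H_{r-1}+q^{d_r}K_r,\qquad H_0=(1-q)^{-m}.
\]
The $d_r$ run through $1,\ldots,m$, so
\[
H_m=[m]!+\sum_{r=1}^mq^{d_r}K_r\prod_{w>r}(1-q^{d_w}).
\]
Each nonzero term of the sum has a positive lowest coefficient. If some
$K_r$ were nonzero, then the lowest coefficient of $H_m-[m]!$ would be
positive, contrary to Lemma~\ref{lem_upper}. Hence $H_m=[m]!$.
\end{proof}

\subsection{\bf The action of the symmetric group}
When all the $u_r$ are equal, the $e_i$ commute with $\Sym_m$. We write
$C_m=C_m(0,\ldots,0)$.

\begin{proposition}\label{prop_coinv}
As a graded representation of $\Sym_m$, the space $C_m$ is isomorphic
to the coinvariant algebra of $\Sym_m$.
\end{proposition}
\begin{proof}
Fix a degree $d$, and take $u_1=\cdots=u_m=x\ge0$. The part of $C_m(u)$
of degree $d$ is the cokernel of the equivariant map
\[
\Phi_0+x\Phi_\infty\colon\bigoplus_{i=1}^dA^{(d-i)}\to A^{(d)},
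\]
where $A^{(d)}$ is the part of $A$ of degree $d$. On the $i$-th
summand, $\Phi_0$ is the operator $e_i$ for $u=0$, and $\Phi_\infty$ is
multiplication by $\sum_rz_r^i$. The cokernel of $\Phi_\infty$ is the
part of degree $d$ of the coinvariant algebra.

Let $\nu_\lambda(x)$, for $0\le x\le\infty$, be the multiplicity of
$M_\lambda$ in the cokernel. It is the corank of a pencil of matrices.
So for all but finitely many $x>0$, and for all $\lambda$,
\[
\nu_\lambda(x)\le\nu_\lambda(0),\qquad
\nu_\lambda(x)\le\nu_\lambda(\infty).
\]
By Lemma~\ref{lem_equal}, the three cokernels have the same dimension,
namely the coefficient of $q^d$ in $[m]!$. Hence all these inequalities
are equalities, and $\nu_\lambda(0)=\nu_\lambda(\infty)$.
\end{proof}

\section{\bf The Lefschetz operator and standard tableaux}
\label{sect_main}

\subsection{\bf The main Theorem}
We first combine the two preceding sections to compute the cokernels.

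\begin{proposition}\label{prop_coker}
For $l\ge k\ge1$,
\[
\sum_{n}\dim\coker\big(L^{l-k+1}\colon
\fock_{n,l+1}\to\fock_{n,k}\big)\,q^n=f_{l,k}(q).
\]
\end{proposition}
\begin{proof}
By (\ref{dual}) and Proposition~\ref{prop_kernel}, the coefficient of
$q^n$ on the left is $\dim W^n_{l,k}$. Put $m=l+k$, and let $V^\vee$ be
the span of the coefficient functionals on $V$. The part of $\cP$ of
total degree $m$ is
\[
{\rm Sym}^m(\C^2\otimes V^\vee)
=\big((\C^2)^{\otimes m}\otimes(V^\vee)^{\otimes m}\big)^{\Sym_m}.
\]
By Schur--Weyl duality, the highest weight vectors of type $(l,k)$ in
$(\C^2)^{\otimes m}$ form a copy of $M_{(l,k)}$. So $\dim W^n_{l,k}$ is
the multiplicity of $M_{(l,k)}$ in the space of $\Gamma$-invariant
$m$-linear forms on $V$ of weight $n$.

Such a form depends only on the coefficients of index at most $n$. On
these, $\Gamma$ acts through a connected unipotent group whose Lie
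algebra is spanned by the vector fields $t^{i+1}d/dt$, $i\ge1$. The Lie
derivative along $t^{i+1}d/dt$ sends $t^c\,dt/t$ to
$(c+i)\,t^{c+i}\,dt/t$. Identify $\bigotimes_r t^{c_r}dt/t$ with the
monomial $\prod_rz_r^{c_r}\in A$. Then $t^{i+1}d/dt$ acts as the
operator $e_i$ with $u=0$. Hence the invariant $m$-linear forms of
weight $n$ make up the dual of the part of $C_m$ of degree $n$.
Representations of $\Sym_m$ are self-dual, so the result follows from
Proposition~\ref{prop_coinv} and (\ref{fake}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By the graded form of the Jordan decomposition, each $H^*(\Sn)$ is a
direct sum of strings. Say that a string has {\it type} $(b,a)$, where
$b\ge a\ge0$, if it meets $\fock_{n,k}$ exactly for $a+1\le k\le b+1$.
Let $J_{b,a}(q)$ be the series whose coefficient of $q^n$ is the number
of strings of type $(b,a)$ in $H^*(\Sn)$. In view of (\ref{fake}), we
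must prove that
\begin{equation}\label{blocks}
J_{b,a}=q^{a+b+1}f_{b,a}.
\end{equation}

A string contributes to the cokernel in Proposition~\ref{prop_coker}
exactly when it meets $\fock_{n,k}$ but not $\fock_{n,l+1}$. Therefore
\[
f_{l,k}=\sum_{a<k\le b+1\le l}J_{b,a}\qquad(l\ge k\ge1).
\]
Since $f_{k-1,k}=0$ and $f_{l,0}=1$, it follows that
\[
f_{b+1,k}-f_{b,k}=\sum_{a<k}J_{b,a}\qquad(0\le k\le b+1).
\]
Hence
\begin{equation}\label{second}
J_{b,a}=f_{b+1,a+1}-f_{b,a+1}-f_{b+1,a}+f_{b,a}.
\end{equation}

For $a,b\ge0$, the same combination of Gaussian polynomials counts the
partitions with exactly $a+1$ parts and largest part $b+1$. Removing
the first row and the first column of such a partition gives
\[
G_{b+1,a+1}-G_{b,a+1}-G_{b+1,a}+G_{b,a}=q^{a+b+1}G_{b,a}.
\]
This identity also holds for $a=-1$ if we put $G_{b,-1}=0$, both sides
being zero. Apply it to the pairs $(b,a)$ and $(b+1,a-1)$, and
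subtract. By (\ref{def_f}) and (\ref{second}), we obtain
(\ref{blocks}).
\end{proof}

\subsection{\bf The Lefschetz properties}
\begin{proof}[Proof of Theorem~\ref{thm_rank}]
The map (\ref{Ls}) is $L^s\colon\fock_{n,k+s}\to\fock_{n,k}$. So (ii)
is Proposition~\ref{prop_coker} with $l=k+s-1$. As $n>k$, part (iii)
follows from the description of the support of $f_{l,k}$ after
(\ref{fake}).

The map has a kernel exactly when some string meets $\fock_{n,k+s}$ but
not $\fock_{n,k}$. This means that its type $(b,a)$ satisfies
\[
k\le a\le k+s-1\le b.
\]
The lowest term of $J_{b,a}$ is $q^{2a+b+1}$ by (\ref{blocks}). So the
existence of such a string forces $n\ge 2a+b+1\ge3k+s$. Conversely, if
$n\ge3k+s$, then $a=k$ and $b=n-2k-1$ satisfy the inequalities, and
$q^n$ is the lowest term of $J_{b,a}$. Thus the map is injective if and
only if $n<3k+s$. Substituting $k=n-i-s$ gives (i).
\end{proof}

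\begin{proof}[Proof of Corollary~\ref{cor_wlp}]
The case $n\le1$ is trivial. For $n\ge2$, every nonzero element of
$H^2(\Sn)$ is a multiple of $c_1(\cO^{[n]})$. By
Theorem~\ref{thm_rank}, the map
$L^s\colon\fock_{n,k+s}\to\fock_{n,k}$ fails to have maximal rank
exactly when
\begin{equation}\label{fail}
3k+s\le n\le k(k+s-1)\quad\text{and}\quad(s,n)\ne(1,k^2-1).
\end{equation}

Let $s=1$. Then (\ref{fail}) requires $k\ge4$. For $k=4$ it gives
$n=13,14,16$, and for $k\ge5$ it requires $n\ge16$. If $n\ge16$, then
$k=\lfloor(n-1)/3\rfloor\ge5$ satisfies (\ref{fail}), because
$n\le3k+3\le k^2-2$. This proves the first assertion.

For general $s$, condition (\ref{fail}) is impossible when $k=1$. When
$k=2$ it requires $s\ge4$, and so $n\ge10$. When $k\ge3$ it requires
$n\ge10$ as well. Finally, if $n\ge10$, then $k=2$ and $s=n-6$ satisfy
(\ref{fail}). This proves the second assertion.
\end{proof}

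\begin{example}
For $n=6$, Theorem~\ref{thm_main} gives three tableaux. They have
shapes $(5,0)$, $(3,1)$, $(2,1)$ and major indices $0$, $1$, $2$. Their
strings occupy the even degrees from $0$ to $10$, from $4$ to $8$, and
from $6$ to $8$. This accounts for the Betti numbers $1,1,2,3,3,1$.

The first failure of the strong Lefschetz property is the map
$L^4\colon H^8(S^{[10]})\to H^{16}(S^{[10]})$ between spaces of
dimension $5$. It can be checked directly. By (\ref{burgers}) we have
$\delta^jX=\theta^j(X^{j+1})/(j+1)$. So, up to a factor depending only
on the partition $\mu$, the coefficient of $x_{\mu_1}\cdots x_{\mu_6}$
in $\delta^4(x_cx_{10-c})$ is
\[
\sum_I c^{|I|-1}(10-c)^{5-|I|},
\]
summed over the subsets $I\subset\{1,\ldots,6\}$ with
$\sum_{r\in I}\mu_r=c$. Dividing the columns $c=1,\ldots,5$ by
$6561$, $1024$, $49$, $48$, $1250$ respectively, we get the matrix
\[
\begin{array}{l|rrrrr}
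\mu&1&2&3&4&5\\ \hline
(5,1,1,1,1,1)&5&10&90&40&1\\
(4,2,1,1,1,1)&4&10&120&107&4\\
(3,3,1,1,1,1)&4&6&134&152&6\\
(3,2,2,1,1,1)&3&11&184&144&5\\
(2,2,2,2,1,1)&2&17&168&156&6
\end{array}
\]
It annihilates the column vector $(-1,16,-9,32,-625)$.

The first failure of the weak Lefschetz property is the map
$L\colon H^{16}(S^{[13]})\to H^{18}(S^{[13]})$. Both spaces have
dimension $18$. The coefficient of $q^{13}$ in $f_{4,4}$ is $1$, so the
rank is $17$.
\end{example}

\subsection{\bf Other semiprojective varieties}
Corollary~\ref{cor_wlp} shows that the weak Hard Lefschetz theorem of
\cite{HR} cannot be strengthened to a maximal rank theorem for
semiprojective hyperk\"ahler varieties, even when the core is
irreducible and $H^2$ is a line. Theorem~\ref{thm_rank}~(i) shows that,
for $\Sn$, its range of injectivity can nevertheless be enlarged by an
amount linear in $n$. Our proof relies on the particular form
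(\ref{lehn}) of the Lefschetz operator. It does not determine the
corresponding ranges for the other families in \cite{HR}, such as the
ADHM spaces of higher rank and the moduli spaces of Higgs bundles.

\end{document}
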